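\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title{Large rank jumps on elliptic surfaces and weak approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dias Costa and Salgado proved that, on a rational elliptic surface over a number field with a conic bundle ramified at the unique non-reduced fiber, the Mordell--Weil rank jumps by at least 3 on a set of fibers that is not thin. We give a short proof that does not use Faltings' theorem. It shows that the set is dense at every finite set of places.
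\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Consider a non-constant family of elliptic curves parametrized by the projective line over a number field $k$. The specialization theorems of N\'eron \cite{Ne52} and Silverman \cite{Sil83} show that only finitely many members over $k$ have Mordell--Weil rank below the generic rank. They give no information on the members whose rank is above it. One would like to know how large the excess can be, and how the parameters at which it occurs are distributed.

The geometric approach to these questions goes back to N\'eron. One looks for a cover of the base that has infinitely many rational points and over which the family acquires new independent sections. A single cover yields only a thin set of parameters. To go beyond thin sets the cover has to vary, and both its rational points and its sections must be kept under control as it does.

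Dias Costa and Salgado \cite{CS} achieved this for a rank jump of 3 on a class of rational elliptic surfaces. The purpose of this note is to give a simpler proof of their theorem, with a stronger conclusion.

\subsection{Statement of results and relation to the literature}

Let $\pi:X\to\PP^1$ be a geometrically rational elliptic surface over $k$. In his construction of elliptic curves of rank at least 11, N\'eron \cite{Ne56} used three rational bisections with a common branch point, whose fiber product has genus 1. Salgado \cite{Sal12} obtained rank jumps of 2 from bisections that move in conic bundles, and Loughran and Salgado \cite{LoSal} showed that such jumps occur on a set that is not thin. In \cite{CS} (see also the thesis \cite{DC}) the two ideas are combined by means of \emph{RNRF-conic bundles}, whose conics all ramify at the unique non-reduced fiber of $\pi$ (Definition~\ref{def:RNRF}).

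We prove the following statement. Its last assertion is the main theorem of \cite{CS}, stated there as Theorems 1.1 and 4.4.

\begin{theorem}\label{thm:main}
Let $k$ be a number field, and let $\pi:X\to\PP^1$ be a geometrically rational elliptic surface over $k$ that carries an RNRF-conic bundle. Write $r$ for its generic rank, and put
\[
\mathcal R=\{t\in\PP^1(k): \rank X_t(k)\geq r+3\}.
\]
Then $\mathcal R$ is dense in $\prod_{v\in S}\PP^1(k_v)$ for every finite set $S$ of places of $k$. In particular, $\mathcal R$ is not thin.
\end{theorem}

As in \cite{CS}, we apply Silverman's theorem over the fiber product $C$ of three conics. This leaves three things to prove, and the simplification lies in how they are proved. The starting point is that $X$ has an equation $y^2=a(x)t+b(x)$.

\begin{itemize}
\item[i)] \emph{The generic rank over $C$ is at least $r+3$.} In \cite{CS} this comes from successive applications of Salgado's theorem on pencils of multisections \cite[Cor.~4.3]{Sal12}. We read it off from the sign changes of three square roots.
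\item[ii)] \emph{The curve $C$ has infinitely many rational points.} In \cite{CS} this is deduced from the Zariski density of rational points on a surface obtained by two base changes. That step follows \cite{LoSal}, which in turn uses a unirationality theorem of Koll\'ar and Mella. We take three conics through rational points of one fiber and write down a point of infinite order. The same short lemma serves for i) and ii).
\item[iii)] \emph{The resulting set is not thin.} In \cite{CS} this is done by applying Faltings' theorem to covers of $C$. We use that an infinite subgroup of a compact group has no isolated points, together with the local form of Hilbert's irreducibility theorem.
\end{itemize}

Beyond textbook facts, the proof quotes only Theorems~\ref{thm:Silverman} and~\ref{thm:Serre} below. It uses no result of \cite{CS}, \cite{LoSal} or \cite{Sal12}.

Several of its ideas come from elsewhere. Ramification at a smooth fiber as a criterion for infinite order (Lemma~\ref{lem:ramified}) is due to Bogomolov and Tschinkel \cite[\S2]{BT}. It was applied to rank jumps by Pasten and Salgado \cite[Lemma~3.3]{PS}; see also \cite{GS}. Separating points by quadratic characters is a standard device in the study of twists, as in \cite{RS}. Approaching rank jumps through weak approximation is the idea of Colliot-Th\'el\`ene, who proved the corresponding density statement for a jump of 1 on $k$-rational total spaces \cite[Thm.~3.3]{CT}. The first step in our proof of Theorem~\ref{thm:main} reproves a special case of his result. Finally, the equations in Lemma~\ref{lem:triple} form a ``triple equation'' in the sense of Fermat, and the point of constant abscissa used there is familiar from the work of Masser and Zannier \cite{MZ}.

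Section~\ref{sec:pre} collects the tools. We derive the equation of $X$ in Section~\ref{sec:RNRF} and prove Theorem~\ref{thm:main} in Section~\ref{sec:jump}. Two examples are given in Section~\ref{sec:examples}.

\subsection*{Notation}
The letter $k$ always stands for a number field, and $\bar k$ for an algebraic closure. For a non-empty finite set $S$ of places we put $k_S=\prod_{v\in S}k_v$. We embed $k$ diagonally in $k_S$, where it is dense by weak approximation.

\section{Preliminaries}\label{sec:pre}

\subsection{Elliptic surfaces}\label{sec:surfaces}

Following the conventions of \cite{CS}, elliptic surfaces are smooth, projective and relatively minimal, and come with a zero section over $k$. The \emph{generic rank} of $\pi:X\to\PP^1$ is the rank of $E(k(t))$, where $E$ is the generic fiber.

We need two standard facts about a geometrically rational $X$ (see \cite[\S8]{SS}). First, the fibers of $\pi$ are anticanonical divisors. Second, there are at least two singular fibers over $\bar k$. Indeed, their Euler numbers add up to 12, whereas the geometric Picard number is 10, so that one fiber has at most 9 components and Euler number at most 10.

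Let $C$ be a smooth projective geometrically integral curve over $k$. We call an elliptic curve over $k(C)$ \emph{non-constant} if it is not isomorphic over $\bar k(C)$ to a curve defined over $\bar k$. One place of bad reduction is enough to ensure this.

\begin{theorem}[Silverman {\cite[Thm.~C]{Sil83}}]\label{thm:Silverman}
Let $E$ be a non-constant elliptic curve over $k(C)$. The points $c\in C(\bar k)$ of good reduction at which the specialization map $E(k(C))\to E_c(k(c))$ is not injective have bounded height. In particular, only finitely many of them have a given degree over $k$.
\end{theorem}

\subsection{Quadratic base changes}\label{sec:quadratic}

The next lemma supplies every point of infinite order needed in the proof.

\begin{lemma}\label{lem:ramified}
Let $E$ be an elliptic curve over $K=k(t)$, and let $L/K$ be a quadratic extension with involution $\sigma$. Suppose that $L/K$ ramifies at a place of good reduction of $E$. Then $P-\sigma P$ has infinite order for every $P\in E(L)\setminus E(K)$.
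\end{lemma}

\begin{proof}
The involution $\sigma$ fixes the place of $L$ above the given one and acts trivially on its residue field. Hence the non-zero point $P-\sigma P$ reduces to zero. As the residue characteristic is $0$, reduction is injective on torsion points \cite[Prop.~VII.3.1]{AEC}.
\end{proof}

Now let $c_1,\dots,c_n\in k^*$, let $e_1,\dots,e_n\in k$ be distinct, and consider
\begin{equation}\label{eq:cover}
y_i^2=c_i(t-e_i),\qquad i=1,\dots,n.
\end{equation}
The right-hand sides are independent modulo squares in $\bar k(t)^*$. So these equations define a geometrically integral curve, whose smooth projective model $C$ is a Galois cover of the $t$-line with group $(\mathbb Z/2)^n$. The group is generated by the involutions $\sigma_i$, where $\sigma_i$ changes the sign of $y_i$ alone. The branch points are $e_1,\dots,e_n,\infty$, and the ramification index above each is 2 because inertia groups are cyclic. For $n=3$, the Riemann--Hurwitz formula reads $2g-2=-2\cdot8+4\cdot4$, so that $C$ has genus 1.

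\subsection{Thin sets}

A subset of $\PP^1(k)$ is \emph{thin} if, up to finitely many points, it lies in a finite union of sets $\varphi(Y(k))$, where $Y$ is an integral curve over $k$ and $\varphi:Y\to\PP^1$ is dominant of degree at least 2. We use Hilbert's irreducibility theorem in the following classical form.

\begin{theorem}[{\cite[Thm.~3.5.3]{Ser08}}]\label{thm:Serre}
For every thin subset $T\subset\PP^1(k)$ there is a finite set $S$ of places such that $T$ is not dense in $\prod_{v\in S}\PP^1(k_v)$.
\end{theorem}

\section{An equation for RNRF-conic bundles}\label{sec:RNRF}

By a \emph{conic bundle} on $X$ we mean a $k$-morphism $X\to\PP^1$ whose general geometric fiber is a smooth irreducible curve of genus 0. Such fibers are called \emph{conics}.

\begin{definition}[{\cite[Def.~3.1]{CS}}]\label{def:RNRF}
Suppose that the geometrically rational elliptic surface $\pi:X\to\PP^1$ has exactly one non-reduced fiber $F$ over $\bar k$. A conic bundle on $X$ is an \emph{RNRF-conic bundle} (ramified at a non-reduced fiber) if $\pi(F)$ is a branch point of $\pi|_D$ for every conic $D$.
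\end{definition}

Being unique, $F$ lies above a $k$-point. We choose the coordinate $t$ on the base of $\pi$ so that this point is $\infty$.

\begin{proposition}\label{prop:equation}
Let $x:X\to\PP^1$ be an RNRF-conic bundle. Then $X$ is $k$-birational, over the $t$-line, to a surface
\begin{equation}\label{eq:model}
y^2=f(x,t)=a(x)t+b(x),\qquad a,b\in k[x],\quad a\neq0.
\end{equation}
Moreover, the rational function $e(x)=-b(x)/a(x)$ is not constant.
\end{proposition}

\begin{proof}
A conic $D$ has $D^2=0$, so adjunction gives $D\cdot F=-D\cdot K_X=2$. Thus $(x,t):X\to\PP^1\times\PP^1$ has degree 2, and $k(X)=k(x,t)(y)$ with $y^2=f(x,t)$ for a squarefree $f\in k[x,t]$. For general $\xi\in\bar k$, the polynomial $f(\xi,t)$ has $\deg_tf$ simple roots, and these are the finite branch points of $\pi$ on the conic $x=\xi$. A double cover of $\PP^1$ of genus 0 has two branch points, and by hypothesis one of them is $\infty$. Hence $\deg_t f=1$.

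Suppose that $e$ is a constant $c$, so that $t-c=y^2/a(x)$. Since $X_c\cdot D=2$, the fiber $X_c$ has a component $\Theta$ on which $x$ is not constant. Then $\ord_\Theta a(x)=0$, and the multiplicity of $\Theta$ in $X_c$ is the even number $\ord_\Theta(t-c)=2\ord_\Theta y$. So $X_c$ is a second non-reduced fiber, a contradiction.
\end{proof}

\section{Rank jump by three}\label{sec:jump}

Let $X$ be as in Theorem~\ref{thm:main}, with generic fiber $E$ over $K=k(t)$. We keep the notation of Proposition~\ref{prop:equation}, so that
\[
f(x,t)=a(x)\,(t-e(x)).
\]
As $f$ is squarefree in $K[x]$, the affine curve \eqref{eq:model} over $K$ is smooth, and is therefore an open subset of $E$. Fix a finite set $\Sigma$ of closed points of $\PP^1$, containing $\infty$, over whose complement $\pi$ is smooth and the surface \eqref{eq:model} is an open subset of $X$.

Call $\xi\in k$ \emph{good} if $a(\xi)\neq0$ and $e(\xi)\notin\Sigma$. Since $e$ is not constant, all but finitely many $\xi\in k$ are good.

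\begin{lemma}\label{lem:jump}
Let $\xi_1,\dots,\xi_n\in k$ be good, with distinct values $e_i=e(\xi_i)$. Among the $\tau\in k$ for which $f(\xi_1,\tau),\dots,f(\xi_n,\tau)$ are all squares in $k$, all but finitely many satisfy $\rank X_\tau(k)\geq r+n$.
\end{lemma}

\begin{proof}
Let $C$ be the curve \eqref{eq:cover} with $c_i=a(\xi_i)$, so that $y_i^2=f(\xi_i,t)$. In $E(k(C))$ put
\[
P_i=(\xi_i,y_i),\qquad Q_i=P_i-\sigma_iP_i.
\]
The extension $K(y_i)/K$ ramifies at $e_i\notin\Sigma$, so $Q_i$ has infinite order by Lemma~\ref{lem:ramified}. We have $\sigma_iQ_i=-Q_i$, and $\sigma_iQ_j=Q_j$ for $j\neq i$. If $\sum_j m_jQ_j\in E(K)$ with $m_j\in\mathbb Z$, then applying $1-\sigma_i$ gives $2m_iQ_i=0$, so $m_i=0$ for each $i$. Hence $E(k(C))$ has rank at least $r+n$.

By \S\ref{sec:surfaces}, $\pi$ has a singular fiber above some point other than $\infty$. That point lies in $\Sigma$, so $C\to\PP^1$ is unramified above it, and the bad reduction persists over $k(C)$. Thus Theorem~\ref{thm:Silverman} applies to $E$ over $k(C)$. This proves the lemma, since every $\tau$ in the statement, other than the $e_i$, lifts to $C(k)$.
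\end{proof}

It remains to make three linear polynomials square at the same time. The next lemma, which does not involve $X$, produces many solutions near a given one.

\begin{lemma}\label{lem:triple}
Let $\tau,e_1,e_2\in k$ be distinct. All but finitely many $e_3\in k\setminus\{\tau,e_1,e_2\}$ have the following property. For every $S$, each neighborhood of $\tau$ in $k_S$ contains infinitely many $t\in k$ for which the three numbers $(t-e_i)/(\tau-e_i)$ are squares in $k$.
\end{lemma}

\begin{proof}
The elliptic curve $w^2=(u-e_1)(u-e_2)(u-\lambda)$ over $k(\lambda)$ has non-constant $j$-invariant, and has good reduction at $\lambda=\tau$. Its point
\[
\Bigl(\tau,\sqrt{(\tau-e_1)(\tau-e_2)(\tau-\lambda)}\Bigr)
\]
generates a quadratic extension ramified at $\lambda=\tau$, so it has infinite order by Lemma~\ref{lem:ramified}. Apply Theorem~\ref{thm:Silverman} over this extension, at the points of degree at most 2. It shows that the specialization at $\lambda=e_3$ has infinite order for all but finitely many $e_3\in k\setminus\{\tau,e_1,e_2\}$. Fix such an $e_3$. Rescaling $w$, we find that $(\tau,1)$ is a $k$-point of infinite order on
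\[
E':\quad w^2=\prod_{i=1}^3\frac{u-e_i}{\tau-e_i}.
\]

Let $C$ be the curve \eqref{eq:cover} given by $y_i^2=(t-e_i)/(\tau-e_i)$ for $i=1,2,3$. It has genus 1, and we take its $k$-point $(t,y_1,y_2,y_3)=(\tau,1,1,1)$ as the origin. The map $(t,y_1y_2y_3):C\to E'$ is a $k$-isogeny followed by a translation. So $C(k)$ is infinite, and has an accumulation point in the compact group $\prod_{v\in S}C(k_v)$. Taking differences, we see that every neighborhood of the origin contains infinitely many points of $C(k)$. Their $t$-coordinates are the required values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $U=\prod_{v\in S}U_v$, with each $U_v\subset k_v$ open and non-empty. We show that $\mathcal R$ meets $U$.

\emph{Step 1: a fiber of positive rank above $U$.} For each $v\in S$ choose $t_v\in U_v$ outside $\Sigma$. The elliptic curve $X_{t_v}$ has infinitely many points over the local field $k_v$. So it has a $k_v$-point $(x_v,y_v)$ on the affine model \eqref{eq:model} with $a(x_v)\neq0$. Approximating $(x_v)_v$ and $(y_v)_v$ by elements of $k$, we find a good $\xi\in k$ and infinitely many $\eta\in k$ such that
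\[
\tau=\frac{\eta^2-b(\xi)}{a(\xi)}\in U.
\]
For these values $f(\xi,\tau)=\eta^2$. By Lemma~\ref{lem:jump} with $n=1$, we can fix one of them with $\tau\notin\Sigma$ and $X_\tau(k)$ infinite.

\emph{Step 2: three conics through rational points of this fiber.} The function $e(x)$ is not constant on $X_\tau$, so it takes infinitely many values on $X_\tau(k)$. Choose two points of $X_\tau(k)$ on the affine model whose abscissae $\xi_1,\xi_2$ are good and such that $\tau$, $e_1=e(\xi_1)$ and $e_2=e(\xi_2)$ are distinct. Then choose a third, with good abscissa $\xi_3$, such that $e_3=e(\xi_3)$ is as in Lemma~\ref{lem:triple}. Each $f(\xi_i,\tau)$ is a square. Hence that lemma provides infinitely many $t\in k\cap U$ for which
\[
f(\xi_i,t)=f(\xi_i,\tau)\cdot\frac{t-e_i}{\tau-e_i}
\]
is a square for $i=1,2,3$. By Lemma~\ref{lem:jump} with $n=3$, all but finitely many of them belong to $\mathcal R$.

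Since $k_S$ is dense in $\prod_{v\in S}\PP^1(k_v)$, so is $\mathcal R$. By Theorem~\ref{thm:Serre}, $\mathcal R$ is not thin.
\end{proof}

\section{Examples}\label{sec:examples}

Section~\ref{sec:jump} uses only two properties of the elliptic surface: an equation \eqref{eq:model} with $e$ non-constant, and a singular fiber away from $\infty$. Both are visible in the following examples over $\QQ$.

\begin{example}
Consider the surface
\[
y^2=x^3+tx+1,
\]
which has a fiber of type $III^*$ at infinity and nodal fibers at the roots of $4t^3+27$. The double of the section $(0,1)$ has abscissa $t^2/4$, which is not an integer at $t=-1$. So $r\geq1$ by the Nagell--Lutz theorem.

The fiber at $\tau=-1$ contains the points $(-1,1)$, $(1,1)$ and $(3,5)$, which give $(e_1,e_2,e_3)=(0,-2,-28/3)$. In the coordinates $s=-3u$ and $z=15w$, the curve $E'$ of Lemma~\ref{lem:triple} is
\[
z^2=s(s-6)(s-28),
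\]
and the point $(\tau,1)$ becomes $(3,15)$. It has infinite order by Nagell--Lutz, since $5$ does not divide the discriminant $(6\cdot22\cdot28)^2$. Therefore $-t$, $t+2$ and $3t+28$ are all squares for infinitely many $t\in\QQ$, which can be taken arbitrarily close to $-1$ at any finite set of places. With finitely many exceptions, the corresponding fibers have rank at least 4.
\end{example}

\begin{example}
Washington's family, discussed in \cite[Example~5.3]{CS}, can be written as
\[
y^2=(x^2-x)\,t+(x^3-3x+1).
\]
It has generic rank 1, and singular fibers at the roots of $t^2+3t+9$. Hence the $t\in\QQ$ whose fiber has rank at least 4 are dense in $\mathbb R\times\QQ_{p_1}\times\dots\times\QQ_{p_m}$ for any distinct primes $p_1,\dots,p_m$.
\end{example}

\end{document}
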